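\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Gradient estimates, Liouville theorems and maximal regularity\\
for subelliptic equations with gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the stationary Hamilton-Jacobi equation
\[
-\sum_{i=1}^{n}X_i^2u+|Xu|^q=f,
\]
where $q>1$ and $X=(X_1,\dots,X_n)$ is any system of H\"ormander vector fields, of
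homogeneous dimension $Q$. We prove that $|Xu|^q$ and all the derivatives $X_iX_ju$ are
locally bounded in $L^m$ \emph{in terms of $f$ alone}, as soon as $m>1$ and
$m\ge Q(q-1)/q$. This is the maximal regularity conjectured by P.-L.~Lions for the
Laplacian. In a Carnot group \emph{of any step} we obtain the universal gradient
estimate, and we show that entire solutions with $f=0$ are constant, \emph{with no sign
or growth condition}. Bernstein's method is not used. For equations of $p$-Laplace type
with measurable coefficients we prove the Liouville property when $p-1<q\le p$, and we
show that for $p=2$ it fails for every $q>2$.
\bigskip

\noindent\textbf{Keywords} Viscous Hamilton-Jacobi equation; H\"ormander vector fields;
Carnot groups; Liouville theorem; universal estimates; maximal regularity.
\bigskip

\noindent\textbf{A.M.S. Subject Classification} 35H20, 35F21, 35B45, 35B53, 35R03
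\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be smooth vector fields on an open set $\Omega\subset\R^N$ whose
iterated brackets span $\R^N$ at every point. This article deals with the equation
\begin{equation}\label{eq}
-\LL u+H(x,Xu)=f,\qquad \LL=\sum_{i=1}^nX_i^2,\quad Xu=(X_1u,\dots,X_nu),
\end{equation}
where $H(x,\eta)$ behaves like $|\eta|^q$ and $q>1$. The model case is
\begin{equation}\label{model}
-\Delta u+|\nabla u|^q=f
\end{equation}
in a Carnot group, for instance the Heisenberg group, where $\Delta$ is the sub-Laplacian
and $\nabla$ the horizontal gradient.\medskip

Three properties of (\ref{model}) are basic in $\R^N$. The gradient obeys an interior
bound independent of the solution. Entire solutions with $f=0$ are constant. Each term on
the left is as integrable as $f$. The classical proofs rest on Bernstein's method, that
is, on Bochner's identity. In the first Heisenberg group, with $Z=[X_1,X_2]$, this
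identity reads
\[
\tfrac12\Delta|\nabla u|^2=\sum_{i,j}(X_iX_ju)^2+\nabla u\cdot\nabla\Delta u
+2\,(X_2u\,X_1Zu-X_1u\,X_2Zu).
\]
The last term is of third order and has no sign. To our knowledge it has remained open,
even in this group, whether the three properties hold for all $q>1$.\medskip

We prove that they do, in every Carnot group, and that the local estimates hold for every
H\"ormander system. We start from an idea that Bidaut-V\'eron and Dao \cite{BD} used for
the parabolic equation in $\R^N$. The absorption term controls the diffusive flux through
a cut-off, so it gives an integral estimate which is \emph{local and valid for all weak
solutions, whatever their behaviour at infinity}. Moser's method then provides pointwise
information. Neither step differentiates the equation, so commutators do not appear. We
combine these steps with an induction along the central series of the group, and with a
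blow-up argument.\medskip

The same two steps apply to quasilinear equations with measurable coefficients, up to the
natural growth exponent.

\section{Main results}

Throughout, $q>1$, $0<\nu\le\Lambda$, and
\[
\beta=\frac1{q-1},\qquad q'=\frac q{q-1}=q\beta=\beta+1 .
\]
We write $d$ for the Carnot-Carath\'eodory distance, $B(x,r)$ for its balls, and
$w_B=\fint_Bw$ for mean values. We set $X^2u=(X_iX_ju)_{i,j}$. The space $W^{2,m}$
consists of the functions with $u,Xu,X^2u\in L^m$, and $W^{1,p}$ is defined likewise. If
$n_j(x)$ is the dimension of the span at $x$ of the brackets of length at most $j$, and
$n_0=0$, the homogeneous dimension is
\[
Q=\sup_{x\in\Omega}\sum_{j\ge1}j\,(n_j(x)-n_{j-1}(x)).
\]
We assume that it is finite, which is always true locally.

A Carnot group $\G$ is a simply connected Lie group whose Lie algebra splits as
$V_1\oplus\dots\oplus V_\kappa$, with $[V_1,V_j]=V_{j+1}$ and $V_{\kappa+1}=0$. We fix a
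basis $Y_1,\dots,Y_n$ of $V_1$, seen as left invariant fields, and set
$\nabla=(Y_1,\dots,Y_n)$, $\dv F=\sum Y_iF_i$ and $\Delta=\dv\nabla$. The identity is $e$,
the dilations are $\delta_r$, and $B_r=B(e,r)$. The abelian case is $\G=\R^N$.\bigskip

\textbf{Section \ref{tools}} collects the tools. In \textbf{Section \ref{carnot}} we
study entire solutions in a Carnot group. Let us first recall what is known.\medskip

$\bullet$ In $\R^N$, the gradient estimate and the Liouville theorem for all $q>1$ go back
to Peletier and Serrin \cite{PS} and Lions \cite{Li}. They were extended to the
$p$-Laplacian, and to manifolds under curvature bounds, in \cite{BGV}. Degenerate
diffusions are allowed in \cite{CLP}, but there the Hamiltonian is coercive in the
\emph{full} gradient.\medskip

$\bullet$ In a Carnot group, the case $q=2$, $f=0$ of (\ref{model}) reduces to positive
harmonic functions through $e^{-u}$. For $q\le Q/(Q-1)$ the test function method of
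\cite{MP} gives the Liouville property, even for subsolutions. For results under one-sided
bounds see \cite{BG} and the survey \cite{CG2}.\medskip

Our first result holds for all $q$ and all groups.

\begin{theorem}\label{T1}
Let $\G$ be a Carnot group. Let $h:\R^n\to\R$ be locally Lipschitz and positively
homogeneous of degree $q>1$, with $h(\eta)>0$ for $\eta\ne0$.\smallskip

(i) There is $C=C(\G,h)$ with the following property. If $\Omega\subset\G$ is open,
$f\in L^\infty(\Omega)$, and $u$ is a locally Lipschitz solution of
$-\Delta u+h(\nabla u)=f$ in $\mathcal D'(\Omega)$, then
\begin{equation}\label{univ}
|\nabla u(x)|\le C\Big(d(x,\partial\Omega)^{-\frac1{q-1}}
+\|f\|_{L^\infty(\Omega)}^{1/q}\Big)\qquad\text{in }\Omega .
\end{equation}

(ii) Let $-\Delta u+h(\nabla u)=0$ in $\mathcal D'(\G)$, with
$|\nabla u|^q\in L^m_{loc}(\G)$ for some $m>1$ such that $m\ge Q/q'$. Then $u$ is constant.
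In particular all classical entire solutions are constant.
\end{theorem}

In \textbf{Section \ref{horm}} we turn to general vector fields and unbounded data, and we
complete the proof of Theorem \ref{T1}. Lions conjectured that for the Laplacian a bound on
$f$ in $L^m$, with $m>N/q'$, implies bounds on $|\nabla u|^q$ and $\Delta u$ in
$L^m$.\medskip

$\bullet$ Cirant and Goffi \cite{CG1} proved this for periodic solutions when $m>2$, by an
integral Bernstein method. Riemannian manifolds are treated in \cite{GP}.\medskip

$\bullet$ Cirant and Verzini \cite{CV} obtained local estimates for uniformly elliptic
operators and $q>2$, by a blow-up which ends with the Euclidean Liouville theorem. This is
the work closest to ours. For $q<2$, including the limit exponent, see \cite{Go}.\medskip

$\bullet$ For H\"ormander operators, the regularity theory known to us requires at most
quadratic growth in $Xu$, see for example \cite{XZ}, \cite{DF}.\medskip

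We assume that $H$ is a Carath\'eodory function with a homogeneous principal part. This
means that there is a continuous function $h$ on $\Omega\times\R^n$, locally Lipschitz and
positively homogeneous of degree $q$ in $\eta$, such that
\begin{equation}\label{H}
\nu|\eta|^q\le h(x,\eta)\le\Lambda|\eta|^q,\qquad
|H(x,\eta)-h(x,\eta)|\le\sigma|\eta|^q+C_\sigma\quad\text{for every }\sigma>0 .
\end{equation}
No convexity is required. Terms $\sum b_iX_iu$ with bounded $b_i$ can be included in $H$.

\begin{theorem}\label{T2}
Assume (\ref{H}). Let $m>1$ and $m\ge Q/q'$. Let $\mathcal F$ be a bounded subset of
$L^m(\Omega)$. If $m=Q/q'$, suppose also that $\{|f|^m:f\in\mathcal F\}$ is equi-integrable.
Then for every compact $K\subset\Omega$ there is $C=C(X,H,m,\mathcal F,K,\Omega)$ such that
any solution $u\in W^{2,m}_{loc}(\Omega)$ of (\ref{eq}) with $f\in\mathcal F$ satisfies
\begin{equation}\label{max}
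\|X^2u\|_{L^m(K)}+\big\||Xu|^q\big\|_{L^m(K)}\le C .
\end{equation}
If $m>Q$, then also $\|Xu\|_{L^\infty(K)}\le C$.
\end{theorem}

The constant involves no norm of $u$ and no boundary condition. The fields may have any
step, and the numbers $n_j(x)$ may vary with $x$. As an application we remove the
restriction $q\le2$ from the ergodic problem, and we exclude gradient blow-up for the
parabolic equation.

\begin{corollary}\label{C}
Let $X_1,\dots,X_n$ be H\"ormander fields on a compact connected manifold $M$ without
boundary, with adjoints $X_i^*$ for a smooth positive measure. Let $h$ be as above.\smallskip

(i) For any $f\in L^\infty(M)$ there are $c\in\R$ and $u\in\bigcap_{m<\infty}W^{2,m}(M)$
such that
\[
\textstyle\sum X_i^*X_iu+h(x,Xu)+c=f .
\]

(ii) Let $f\in C(M)$, and let $u\in C^{2,1}(M\times[0,T))$ solve
$u_t+\sum X_i^*X_iu+h(x,Xu)=f$. Then $|Xu|$ is bounded on $M\times[0,T)$ by a constant
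which depends on $u$ only through $\|u(\cdot,0)\|_{C^2(M)}$, and does not depend on $T$.
\end{corollary}

In \textbf{Section \ref{quas}} we drop all regularity of the coefficients. Let $p>1$. We
say that a measurable $\R^n$-valued function $F$ is a \emph{flux} for $u$ if
\begin{equation}\label{flux}
F\cdot\nabla u\ge\nu|\nabla u|^p,\qquad |F|\le\Lambda|\nabla u|^{p-1}\qquad\text{a.e.}
\end{equation}
The typical example is $F=\mathrm A(x,u,\nabla u)$ with $\mathrm A$ of $p$-Laplace type.

\begin{theorem}\label{T3}
(i) Let $q>1$ and $p-1<q\le p$. Let $u\in W^{1,p}_{loc}(\G)\cap C(\G)$ have a flux $F$ such
that
\begin{equation}\label{two}
\nu|\nabla u|^q\le\dv F\le\Lambda|\nabla u|^q\qquad\text{in }\mathcal D'(\G).
\end{equation}
Then $u$ is constant.\smallskip

(ii) For every $q>2$ and $N\ge3$ there is a smooth function $b$ on $\R^N$, lying between
two positive constants, such that $-\Delta u+b(x)|\nabla u|^q=0$ has a nonconstant smooth
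entire solution.
\end{theorem}

We have not met either statement in the literature, even for $\G=\R^N$.

\section{Local tools}\label{tools}

\subsection{Known properties of H\"ormander fields}

In (P1)--(P3) the centres of the balls lie in a fixed compact set, and the radii are at
most some $r_0\le1$. The constants depend on this compact set.\medskip

\noindent\textbf{(P1)} \emph{Volume and Poincar\'e inequality} \cite{NSW}, \cite{Je}. We
have $cr^Q\le|B(x,2r)|\le C|B(x,r)|$. For $1\le m<\infty$ and any ball $B$ of radius $r$,
\[
\fint_B|w-w_B|^m\le Cr^m\fint_B|Xw|^m .
\]
Hence the maximal operator $M_\rho w(x)=\sup_{s\le\rho}\fint_{B(x,s)}|w|$ is bounded on
$L^m$ for $m>1$. Also, by telescoping,
\begin{equation}\label{tele}
|w(x)-w_{B(x,s)}|\le C\sum_{j\ge0}2^{-j}s\fint_{B(x,2^{-j}s)}|Xw|
\qquad\text{for a.e. }x .
\end{equation}

\noindent\textbf{(P2)} \emph{Linear estimates} \cite{RS}, see also \cite{BB}. Let
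$1<m<\infty$. If $w,\LL w\in L^m_{loc}$, then $w\in W^{2,m}_{loc}$ and
\[
\|X^2w\|_{L^m(B(x,r))}\le C\|\LL w\|_{L^m(B(x,2r))}+Cr^{-1}\|Xw\|_{L^m(B(x,2r))}.
\]
This form follows from the usual one, applied to $\xi\,(w-w_{B(x,2r)})$ with a cut-off such
that $|X^j\xi|\le Cr^{-j}$, and from (P1).\medskip

\noindent\textbf{(P3)} \emph{Lifting} \cite{RS}, \cite{NSW}, \cite{Sa}. Near any point one
can add variables $y\in\R^l$ and find H\"ormander fields
$\tilde X_i=X_i+\sum_j a_{ij}(x,y)\partial_{y_j}$ which are free up to their step. Their
balls $\tilde B$ satisfy, for functions $g$ of $x$ alone,
\begin{equation}\label{lift}
\fint_{\tilde B((x,y),r)}|g|\le C\fint_{B(x,r)}|g| .
\end{equation}

\noindent\textbf{(P4)} \emph{Blow-up of free fields} \cite{RS}, \cite{BB}; for the
convergence of the distances see also \cite{DV}. If the fields $X_i$ are free up to their
step, there is a Carnot group $\G$ with the following property. Let $x_k$ stay in a compact
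set and let $r_k\to0$. Then there are diffeomorphisms $\Phi_k$, from open sets exhausting
$\G$ onto sets containing a ball of fixed radius about $x_k$, with $\Phi_k(e)=x_k$, such that
\[
X_i^k:=\Phi_k^*(r_kX_i)\to Y_i\quad\text{in }C^\infty_{loc}(\G),\qquad
d_k(\zeta,\zeta'):=\frac{d(\Phi_k\zeta,\Phi_k\zeta')}{r_k}\to d_\G(\zeta,\zeta')
\]
locally uniformly. The Jacobian of $\Phi_k$, divided by its value at $e$, tends to $1$
locally uniformly. For each $R$ the sets $\Phi_k^{-1}(B(x_k,Rr_k))$ remain bounded. Here
$\Phi_k$ is the exponential chart at $x_k$ composed with $\delta_{r_k}$. The fields of any
Carnot group also have this property, with $\Phi_k(\zeta)=x_k\,\delta_{r_k}\zeta$.\medskip

\noindent\textbf{(P5)} \emph{Moser's estimates} \cite{Tr}, \cite{CDG}. Let $w\ge0$ be
continuous and in $W^{1,p}$ on a ball $B_{4R}$ of $\G$, with a flux $F$. If
$\dv F\le b|\nabla w|^{p-1}$ for a constant $b\ge0$, then
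\begin{equation}\label{wh}
\Big(\fint_{B_{2R}}w^\sigma\Big)^{1/\sigma}\le C\inf_{B_R}w ,
\end{equation}
where $\sigma,C>0$ depend only on $\G,p,\nu,\Lambda$ and $bR$. If $\dv F\ge0$, then for
every $\tau>0$,
\begin{equation}\label{lm}
\sup_{B_R}w^\tau\le C(\G,p,\nu,\Lambda,\tau)\fint_{B_{2R}}w^\tau .
\end{equation}

\subsection{The estimate given by the absorption}

The next lemma is the stationary form of the cut-off argument of \cite[Section 4.2]{BD}. It
belongs to the family of test function estimates of \cite{MP}.

\begin{lemma}\label{abs}
Let $q>p-1$. Assume that $|\nabla u|^q\in L^1_{loc}(\G)$, $|F|\le\Lambda|\nabla u|^{p-1}$ and
$\dv F\ge\nu|\nabla u|^q$ in $\mathcal D'(\G)$. Then for all $x\in\G$ and $R>0$,
\[
\fint_{B(x,R)}|\nabla u|^q\le CR^{-\frac q{q-p+1}},\qquad C=C(\G,p,q,\nu,\Lambda).
\]
\end{lemma}

\begin{proof}
Let $\gamma=q/(q-p+1)$. Take a cut-off $\xi$ supported in $B(x,2R)$, with $\xi=1$ on
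$B(x,R)$ and $|\nabla\xi|\le C/R$. Testing with $\xi^\gamma$ and using Young's inequality,
\[
\nu\int|\nabla u|^q\xi^\gamma\le\gamma\Lambda\int|\nabla u|^{p-1}\xi^{\gamma-1}|\nabla\xi|
\le\frac\nu2\int|\nabla u|^q\xi^\gamma+C\int|\nabla\xi|^\gamma .\qedhere
\]
\end{proof}

\section{Entire solutions in a Carnot group}\label{carnot}

\subsection{Solutions with a bounded gradient}

When $q'<Q$, Lemma \ref{abs} says only that the gradient is small on average. To go further
we compare a solution with its translates. Left translations preserve the equation, whereas
right translations move points by a bounded distance. The two coincide on the centre of the
group, and this starts an induction. The scheme is modelled on the Choquet-Deny theorem for
harmonic functions on nilpotent groups \cite{CD}, \cite{DM}, \cite{Ma}.

\begin{proposition}\label{liou}
Let $h$ be locally Lipschitz on $\R^n$, with $h(\eta)\ge\nu|\eta|^q$. If
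$\Delta v=h(\nabla v)$ in $\mathcal D'(\G)$ and $\nabla v\in L^\infty(\G)$, then $v$ is
constant.
\end{proposition}

\begin{proof}
Fix $L>0$, and let $\mathcal S$ be the set of all entire solutions with $|\nabla v|\le L$.
We may assume that it is not empty. Its elements are $L$-Lipschitz for $d$. It is invariant
under left translations and addition of constants.\medskip

\textbf{First step: compactness.} Let $v_k\in\mathcal S$ with $v_k(e)=0$. A subsequence
converges locally uniformly to some $v$. Let $\xi\ge0$ be a cut-off. We test the equation of
$v_k-v_l$ with $\xi(v_k-v_l)$. Since gradients and sub-Laplacians are uniformly bounded,
\[
\int\xi|\nabla(v_k-v_l)|^2\le C(\xi)\sup_{\operatorname{supp}\xi}|v_k-v_l| .
\]
So the gradients converge in $L^2_{loc}$, and $v\in\mathcal S$.\medskip

\textbf{Second step: constant increments vanish.} Suppose that $v\in\mathcal S$, $a\in\G$,
and $v(xa)-v(x)=c$ for all $x$. Let $\ell=d(e,a)$. We integrate along a horizontal geodesic
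from $e$ to $a$, and use the right invariance of the Haar measure. For $R\ge\ell$, Lemma
\ref{abs} with $p=2$ gives
\[
|c|=\fint_{B_R}|v(xa)-v(x)|\,dx\le\frac{\ell}{|B_R|}\int_{B_{2R}}|\nabla v|
\le C\ell R^{-\beta}.
\]
Hence $c=0$.\medskip

\textbf{Third step: induction.} Let $\G_j=\exp(V_j\oplus\dots\oplus V_\kappa)$ and
$\G_{\kappa+1}=\{e\}$. We prove by descending induction on $j$ that
\begin{equation}\label{inv}
v(xa)=v(x)\qquad\text{for all }v\in\mathcal S,\ x\in\G,\ a\in\G_j .
\end{equation}
This is trivial for $j=\kappa+1$. Assume it for $j+1$, and let $a\in\G_j$. For any $x$ we
have $ax=xa\,(a^{-1}x^{-1}ax)$, and the commutator lies in $\G_{j+1}$. Therefore
\begin{equation}\label{comm}
v(ax)=v(xa)\qquad\text{for all }v\in\mathcal S,\ x\in\G .
\end{equation}
By the first step, $c=\sup\{v(a)-v(e):v\in\mathcal S\}$ is attained by some $v$. Set
$w(x)=c-v(xa)+v(x)$. Then $w(e)=0$, and $w\ge0$ because $y\mapsto v(xy)$ belongs to
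$\mathcal S$. By (\ref{comm}), $w=c+v-v_a$, where $v_a(x)=v(ax)$ is again in $\mathcal S$.
Thus
\[
\Delta w=h(\nabla v)-h(\nabla v_a)\le b|\nabla w| ,
\]
where $b$ is the Lipschitz constant of $h$ on $\{|\eta|\le L\}$. By (\ref{wh}), $w$ vanishes
on every ball $B_{2R}$. The second step then gives $c=0$.

It follows that $v(xa)\le v(x)$ for all $v\in\mathcal S$ and $x\in\G$. The same holds for
$a^{-1}$, which proves (\ref{inv}). The case $j=1$ is the conclusion.
\end{proof}

\subsection{A criterion for a bounded gradient}

The blow-up limits of Section \ref{horm} satisfy only integral bounds. The next lemma brings
them within the scope of Proposition \ref{liou}.

\begin{lemma}\label{bdd}
Let $m>1$. There is $\eps_1=\eps_1(\G,q,m,\Lambda)\in(0,1)$ with the following property. If
$|\Delta v|\le\Lambda|\nabla v|^q$ in $\G$ and
\begin{equation}\label{small}
s^{q'}\Big(\fint_{B(x,s)}|\nabla v|^{qm}\Big)^{1/m}\le\eps_1
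\qquad\text{for all }x\in\G,\ 0<s\le1,
\end{equation}
then $\nabla v\in L^\infty(\G)$.
\end{lemma}

\begin{proof}
Let $g=|\nabla v|^q$, and let $D$ be the homogeneous dimension of $\G$. The horizontal
gradient of the fundamental solution of $\Delta$ is bounded by $Cd(x,y)^{1-D}$, see
\cite{Fo}; if $D\le2$, the group is Euclidean and the bound is explicit. On a ball of radius
$1/2$, write $v$ as the potential of the restriction of $\Delta v$ plus a harmonic function.
On the concentric ball of radius $1/4$, the gradient of the harmonic part is bounded by a
constant times its $L^1$ norm on the larger ball. This gives, for a.e. $x$,
\[
|\nabla v(x)|\le C\int_{B(x,1)}|\nabla v|+C\int_{B(x,1)}\frac{g(y)\,dy}{d(x,y)^{D-1}}
\le C+C\sum_{j\ge0}2^{-j}\min\big(M_1g(x),\,\eps_12^{jq'}\big).
\]
As in Hedberg's inequality \cite{He}, we split the sum where the two entries of the minimum
cross. It is at most $C\eps_1^{1/q'}(M_1g(x))^{1/q}$. Hence
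\[
g\le C_0+\theta M_1g\quad\text{a.e.},\qquad\theta=C_0\eps_1^{q-1},
\]
with $C_0$ independent of $\eps_1$. Let $g_1=(g-2C_0)^+$, so that $M_1g\le2C_0+M_1g_1$. If
$\theta\le1/2$, we obtain $g_1\le\theta M_1g_1$. The operator $M_1$ is bounded for the norm
$\sup_x\|\cdot\|_{L^m(B(x,1))}$, and $g_1$ has finite norm by (\ref{small}). So $g_1=0$ when
$\eps_1$ is small enough.
\end{proof}

\section{The equation for general H\"ormander fields}\label{horm}

We measure the gradient by the scale invariant quantity
\[
E_u(x,s)=s^\beta\fint_{B(x,s)}|Xu| .
\]
We first prove (\ref{max}) where $E_u$ is small. Then we show that $E_u$ is small below a
scale which does not depend on $u$.

\subsection{$L^m$ estimates under a smallness condition}

\begin{lemma}\label{epsreg}
Let $m>1$, and let the balls be as in (P1). There are $\eps_0\in(0,1)$ and $C$ with the
following property. Let $u\in W^{2,m}(B(x_0,4r))$ solve (\ref{eq}), and let
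$0<\eps\le\eps_0$. If $E_u(x,s)\le\eps$ for all $x\in B(x_0,4r)$ and $s\le r$, then
\[
\Big(\fint_{B(x_0,r)}|X^2u|^m\Big)^{\frac1m}
+\eps^{1-q}\Big(\fint_{B(x_0,r)}|Xu|^{qm}\Big)^{\frac1m}
\le Cr^{-q'}+C\Big(\fint_{B(x_0,4r)}|f|^m\Big)^{\frac1m}.
\]
\end{lemma}

\begin{proof}
In this proof $B^t=B(x_0,t)$. Let $\rho\le r$, and set $\mu=M_\rho(X^2u)(x)$. By (\ref{tele}),
for a.e. $x\in B^{4r}$ and all $s\le\rho$,
\[
|Xu(x)|\le\eps s^{-\beta}+Cs\mu .
\]
Take $s=\min(\rho,(\eps/\mu)^{1/q'})$. Then $s\mu\le\eps s^{-\beta}$, so
$|Xu(x)|^q\le C\eps^qs^{-q'}$. Thus
\begin{equation}\label{point}
|Xu|^q\le C\eps^{q-1}\big(\rho^{-q'}+M_\rho(X^2u)\big)\qquad\text{a.e. in }B^{4r}.
\end{equation}

Set $\varphi(t)=\|X^2u\|_{L^m(B^t)}$. Let $2r\le t<t'\le4r$ and $\rho=(t'-t)/3$. Cover $B^t$
by balls of radius $\rho$, centred in $B^t$, whose doubles have bounded overlap. We apply
(P2) in each of them. By (\ref{H}) and Young's inequality,
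\[
|\LL u|+\rho^{-1}|Xu|\le C\big(|Xu|^q+\rho^{-q'}+|f|\big).
\]
Using (\ref{point}) on $B^{t+2\rho}$ and the maximal theorem, we find
\[
\varphi(t)\le C\eps^{q-1}\varphi(t')+C(t'-t)^{-q'}|B^{4r}|^{1/m}+C\|f\|_{L^m(B^{4r})}.
\]
Fix $\eps_0$ so that $C\eps_0^{q-1}\le2^{-q'-1}$, and iterate along $t_j=4r-2^{1-j}r$. Since
$\varphi(4r)$ is finite, we get
\[
\varphi(2r)\le Cr^{-q'}|B^{4r}|^{1/m}+C\|f\|_{L^m(B^{4r})}.
\]
This bounds the first term of the statement. The second follows from (\ref{point}) with
$\rho=r$.
\end{proof}

\subsection{Smallness at a uniform scale}

We deduce a local estimate from a Liouville theorem, as in \cite{PQS} and \cite{CV}. We need
a version of Rellich's theorem for varying fields, close to \cite{DV}. It is proved in the
Appendix.

\begin{lemma}\label{comp}
In the situation of (P4), assume that $(w_k)$ and $(X^kw_k)$ are bounded in $L^1_{loc}(\G)$.
Then $(w_k)$ is relatively compact in $L^1_{loc}(\G)$.
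\end{lemma}

\begin{proposition}\label{scale}
Assume that the fields have property (P4), and that (\ref{H}) holds. Let $m>1$, let
$B(x_0,10R_0)\Subset\Omega$ with $10R_0\le r_0$, and let $\omega(s)\to0$ as $s\to0$. Denote by
$\mathcal U$ the set of all $u\in W^{2,m}_{loc}(\Omega)$ such that
\begin{equation}\label{qual}
\lim_{s\to0}\ \sup_{x\in B(x_0,R_0)}E_u(x,s)=0 ,
\end{equation}
and which solve (\ref{eq}) for some $f$ satisfying
\begin{equation}\label{morrey}
s^{q'}\Big(\fint_{B(x,s)}|f|^m\Big)^{1/m}\le\omega(s)
\qquad\text{for }x\in B(x_0,R_0),\ s\le R_0 .
\end{equation}
Set $\varrho(x)=R_0-d(x,x_0)$. Then for every $\eps>0$ there is $\theta\in(0,1]$ such that all
$u\in\mathcal U$ satisfy
\begin{equation}\label{claim}
E_u(x,s)\le\eps\qquad\text{for }x\in B(x_0,R_0),\ s\le\theta\varrho(x).
\end{equation}
\end{proposition}

No uniformity with respect to $u$ is assumed in (\ref{qual}).

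\begin{proof}
It is enough to treat small $\eps$. We take $\eps\le\eps_0$ with $C_1\eps^{q-1}\le\eps_1$,
where $\eps_1$ comes from Lemma \ref{bdd}, and $C_1$ is the constant of (\ref{limb}) below,
which does not depend on $\eps$.\medskip

\textbf{First step: choice of points and scales.} For $u\in\mathcal U$ let $\theta(u)$ be the
supremum of the $\theta\le1$ for which (\ref{claim}) holds. It is positive by (\ref{qual}).
Suppose that $\theta_k=\theta(u_k)\to0$ for a sequence $u_k\in\mathcal U$, with data $f_k$.
Then there are $x_k\in B(x_0,R_0)$ and $r_k>0$ such that
\begin{equation}\label{big}
8r_k\le2\theta_k\varrho(x_k),\qquad E_{u_k}(x_k,8r_k)>\eps .
\end{equation}
In $B(x_k,\varrho(x_k)/2)$ we have $\varrho>\varrho(x_k)/2$, hence $2r_k<\theta_k\varrho$.
Therefore
\begin{equation}\label{sm}
E_{u_k}(x,s)\le\eps\qquad\text{for }x\in B(x_k,\varrho(x_k)/2),\ s\le2r_k .
\end{equation}
Note that $r_k\to0$ and $\varrho(x_k)/r_k\to\infty$. We may assume that
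$x_k\to x_\infty$.\medskip

\textbf{Second step: rescaling.} Let $\Phi_k$ be given by (P4), let $c_k$ be the mean of $u_k$
on $B(x_k,r_k)$, and set
\[
v_k=r_k^{\beta-1}(u_k\circ\Phi_k-c_k),\qquad\text{so that}\quad
X^kv_k=r_k^\beta\,(Xu_k)\circ\Phi_k .
\]
The equation becomes
\begin{equation}\label{resc}
\sum_i(X_i^k)^2v_k=r_k^{q'}H\big(\Phi_k,r_k^{-\beta}X^kv_k\big)-r_k^{q'}f_k\circ\Phi_k .
\end{equation}
By (\ref{morrey}) the last term tends to $0$ in $L^m_{loc}(\G)$.

Fix $\zeta\in\G$ and $s\le1$. For large $k$, the $d_k$-ball of centre $\zeta$ and radius $2s$
contains $B_\G(\zeta,s)$ and is contained in $B_\G(\zeta,3s)$. By (\ref{sm}), Lemma
\ref{epsreg} applies to $u_k$ with centre $\Phi_k(\zeta)$ and radius $2sr_k$. For large $k$ it
gives
\begin{equation}\label{limb}
\Big(\fint_{B_\G(\zeta,s)}|(X^k)^2v_k|^m\Big)^{\frac1m}
+\eps^{1-q}\Big(\fint_{B_\G(\zeta,s)}|X^kv_k|^{qm}\Big)^{\frac1m}\le C_1s^{-q'} ,
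\end{equation}
with $C_1$ independent of $\zeta$, $s$ and $\eps$. By the Poincar\'e inequality and the choice
of $c_k$, the sequence $(v_k)$ is bounded in $L^1_{loc}(\G)$.\medskip

\textbf{Third step: passage to the limit.} We apply Lemma \ref{comp} to $v_k$ and to each
$X_i^kv_k$. Along a subsequence, $v_k\to v$ and $X^kv_k\to\nabla v$ in $L^1_{loc}$ and a.e.
The second limit is identified in the sense of distributions, since $X_i^k\to Y_i$ smoothly.
As $(X^kv_k)$ is bounded in $L^{qm}_{loc}$ and $m>1$, it also converges in $L^q_{loc}$. By
(\ref{H}) and the homogeneity of $h$, for every $\sigma>0$,
\[
\big|r_k^{q'}H(\Phi_k,r_k^{-\beta}X^kv_k)-h(\Phi_k,X^kv_k)\big|
\le\sigma|X^kv_k|^q+C_\sigma r_k^{q'} .
\]
Moreover $\Phi_k\to x_\infty$ locally uniformly. So (\ref{resc}) yields
\[
\Delta v=h(x_\infty,\nabla v)\qquad\text{in }\mathcal D'(\G).
\]
By (\ref{limb}) and Fatou's lemma, $v$ satisfies (\ref{small}). Lemma \ref{bdd} shows that
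$\nabla v$ is bounded, and Proposition \ref{liou} that $\nabla v=0$. Hence $X^kv_k\to0$ in
$L^1_{loc}(\G)$, and so $E_{u_k}(x_k,8r_k)\to0$. This contradicts (\ref{big}).
\end{proof}

\subsection{Maximal regularity and universal estimates}

\begin{proof}[Proof of Theorem \ref{T2}]
By (P1), for any function $g$, locally uniformly in $x$,
\begin{equation}\label{vol}
s^{q'}\Big(\fint_{B(x,s)}|g|^m\Big)^{1/m}\le Cs^{q'-Q/m}\|g\|_{L^m(B(x,s))}.
\end{equation}
For $g=f\in\mathcal F$ the right side tends to $0$ with $s$, uniformly in $f$. When $m=Q/q'$
this is where equi-integrability is used. So (\ref{morrey}) holds with one function $\omega$
for the whole of $\mathcal F$. Next, $|Xu|^q\in L^m_{loc}$ by the equation and (\ref{H}).
Taking $g=|Xu|^q$ in (\ref{vol}) and using H\"older's inequality, we get (\ref{qual}).

Fix $\bar x\in K$ and lift the fields near $\bar x$ as in (P3). We regard $u$, $f$ and $H$ as
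independent of $y$. Then $u$ solves (\ref{eq}) for the lifted fields, and (\ref{qual}),
(\ref{morrey}) persist by (\ref{lift}). The lifted fields have property (P4). We apply
Proposition \ref{scale} at $x_0=(\bar x,0)$ with $\eps=\eps_0$, and then Lemma \ref{epsreg}
with $r=\theta R_0/8$. This bounds $X^2u$ and $|Xu|^q$ in $L^m(\tilde B(x_0,r))$, where $r$
and the bound are independent of $u$ and $f$. The ball contains a product neighbourhood of
$x_0$, so the estimate holds on a fixed neighbourhood of $\bar x$. A finite covering of $K$
gives (\ref{max}).

If $m>Q$, we use (\ref{max}) on a larger compact set, and (\ref{tele}) with $w=X_iu$. The
terms of the series are at most $C(2^{-j}s)^{1-Q/m}$, so $Xu$ is bounded on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For $x\in\G$ and $r>0$ set $u_{x,r}(\zeta)=r^{\beta-1}u(x\,\delta_r\zeta)$. This function
solves the same equation with datum $r^{q'}f(x\,\delta_r\zeta)$.\smallskip

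(i) By (P2), $u\in W^{2,m}_{loc}$ for all finite $m$, so $\nabla u$ is continuous. Let
$r<\min(d(x,\partial\Omega),\|f\|_{L^\infty}^{-1/q'})$. Then $u_{x,r}$ is a solution in $B_1$
with datum bounded by $1$. Theorem \ref{T2} with $m=Q+1$ gives
$r^\beta|\nabla u(x)|=|\nabla u_{x,r}(e)|\le C$. This implies (\ref{univ}).\smallskip

(ii) By (P1) and (P2), $u\in W^{2,m}_{loc}(\G)$. By (\ref{vol}), every $u_{x,r}$ satisfies
(\ref{qual}). We apply Proposition \ref{scale} in $\G$, with $x_0=e$ and $\omega=0$. For each
$\eps>0$ there is $\theta$ such that
\[
E_u(x,r\theta R_0)=E_{u_{x,r}}(e,\theta R_0)\le\eps\qquad\text{for all }x\in\G,\ r>0 .
\]
Hence $E_u\le\eps$ at all points and all scales. Since $\eps$ is arbitrary, $\nabla u=0$.
\end{proof}

\begin{remark}
The exponent $Q/q'$ is a true threshold, as noted in \cite{CG1}. In $\R^N$ with $q'<N$, the
radial function with derivative $(N-q')^\beta|x|^{-\beta}$ solves $\Delta u=|\nabla u|^q$ in
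$\mathcal D'(\R^N)$, and $|\nabla u|^q\in L^m_{loc}$ for all $m<N/q'$. So Theorem \ref{T1}(ii)
fails for these $m$. Smoothing this function in the unit ball and rescaling gives data bounded
in $L^{N/q'}$ for which (\ref{max}) fails. So equi-integrability cannot be omitted in Theorem
\ref{T2}.
\end{remark}

\begin{remark}
Suppose that the fields $X_i$ on $\R^N$ are homogeneous of degree one for a family of dilations
$\delta_R$, as the Grushin fields are. Let $u$ be a classical entire solution of
$\LL u=|Xu|^q$. Theorem \ref{T2}, applied to $R^{\beta-1}u\circ\delta_R$, gives
$|Xu|\le CR^{-\beta}$ on the image of the unit ball under $\delta_R$. So $u$ is constant.
\end{remark}

\subsection{Problems on a compact manifold}

\begin{proof}[Proof of Corollary \ref{C}]
We have $\sum X_i^*X_i=-\LL-\sum b_iX_i$ with smooth $b_i$, so Theorem \ref{T2} applies in
charts.\smallskip

(i) Let $\mathcal B$ be the Banach space of functions $u$ with zero mean such that $u$ and $Xu$
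are continuous. For $\sigma\in[0,1]$ and $u\in\mathcal B$, let $T_\sigma u$ be the solution
$w$ with zero mean of
\[
\textstyle\sum X_i^*X_iw=\sigma f-h(x,Xu)-c,\qquad c=\fint_M\big(\sigma f-h(x,Xu)\big).
\]
It exists by the Lax-Milgram theorem. By linear regularity, its norm in each $W^{2,m}$ is
controlled by the $L^\infty$ norm of the right side. For $m>Q$, (\ref{tele}) then gives a
H\"older bound on $w$ and $Xw$. So $(\sigma,u)\mapsto T_\sigma u$ is continuous and compact.

Let $u=T_\sigma u$. Clearly $c\le\sigma\|f\|_{L^\infty}$. Suppose that
$c<-\sigma\|f\|_{L^\infty}$. Since $Xu$ vanishes at the minimum points of $u$, we have
$\sum X_i^*X_iu>0$ a.e. on $\{u<k\}$ for $k$ slightly larger than $\min u$. Testing with
$(k-u)^+$ gives $-\int_{\{u<k\}}|Xu|^2>0$, which is absurd. Hence
$|c|\le\sigma\|f\|_{L^\infty}$, and Theorem \ref{T2} bounds all the fixed points in
$\mathcal B$.

For $\sigma=0$ we get $c=0$, hence $\int_M h(x,Xu)=0$ and $u=0$. This fixed point has index
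$1$, because $\|T_0u\|\le C\|u\|^q$. By the Leray-Schauder degree, $T_1$ has a fixed
point.\smallskip

(ii) The classical comparison principle, applied to $u$ and $u(\cdot,\cdot+\tau)$, gives
$\|u_t(\cdot,t)\|_{L^\infty}\le\|u_t(\cdot,0)\|_{L^\infty}$ as $\tau\to0$. The right side is
bounded through the equation at $t=0$. We conclude by Theorem \ref{T2} at each time, with
datum $f-u_t(\cdot,t)$.
\end{proof}

\begin{remark}
We do not treat the parabolic equation with a source that is rough in time. It has the entire
solutions $x_1-t$ already in $\R^N$, so the blow-up argument would need an additional estimate
of the oscillation.
\end{remark}

\section{Quasilinear equations with measurable coefficients}\label{quas}

Translations no longer preserve the equation. However, for $q<p$, Lemma \ref{abs} controls the
solution itself, and not only its gradient.

\subsection{The Liouville property for $q\le p$}

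We shall use the following rule. Let $F$ be a flux for $w$, and let $\phi$ be smooth with
$\phi'\ne0$. Then $G=|\phi'(w)|^{p-2}\phi'(w)F$ is a flux for $\phi(w)$, and
\begin{equation}\label{chain}
\dv G=|\phi'(w)|^{p-2}\big(\phi'(w)\dv F+(p-1)\phi''(w)F\cdot\nabla w\big).
\end{equation}
We set $K=\Lambda/((p-1)\nu)$ and $k=\nu/((p-1)\Lambda)$.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
$\bullet$ \textbf{Case $q<p$.} Let $a=(p-q)/(q-p+1)>0$. By Lemma \ref{abs} and the Poincar\'e
inequality, which holds at all scales in $\G$, we have $\fint_B|u-u_B|\le CR^{-a}$ for every
ball $B$ of radius $R$. Summing over dyadic radii, we see that $u_{B(x,R)}$ has a limit as
$R\to\infty$, and that it does not depend on $x$. We subtract this limit from $u$ and obtain
\begin{equation}\label{mean}
\fint_{B(x,R)}|u|\le C_0R^{-a}\qquad\text{for all }x\in\G,\ R>0 .
\end{equation}

Fix $R$ with $C_0(2R)^{-a}=1/4$, and let $0<\eps<1$. Suppose that $u\not\equiv0$. Then there is
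$x_0$ such that
\[
\mu=|u(x_0)|>0,\qquad |u|\le(1+\eps)\mu\quad\text{in }B(x_0,4R\mu^{-1/a}).
\]
Otherwise we would find points with $|u(x_{j+1})|>(1+\eps)|u(x_j)|>0$ and
$d(x_j,x_{j+1})<4R|u(x_j)|^{-1/a}$. They would converge, against the continuity of $u$.

The change $u\mapsto r^au(x_0\,\delta_r\,\cdot)$, with the corresponding change of flux,
preserves (\ref{flux}), (\ref{two}) and (\ref{mean}). Taking $r=\mu^{-1/a}$, we may assume that
$x_0=e$ and $\mu=1$. Let $w=1+\eps-u(e)u$. It is nonnegative in $B_{4R}$, and $w(e)=\eps$. Its
flux $-u(e)F$ has divergence at most
\[
\Lambda|\nabla w|^q\le\Lambda|\nabla w|^{p-1}+\Lambda|\nabla w|^p .
\]
By (\ref{chain}), $z=1-\exp(-Kw)$ has a flux $G$ with $\dv G\le\Lambda|\nabla z|^{p-1}$. So
(\ref{wh}) gives
\[
\Big(\fint_{B_{2R}}z^\sigma\Big)^{1/\sigma}\le CK\eps ,
\]
with $\sigma$ and $C$ independent of $\eps$. But by (\ref{mean}), $|u|\le1/2$ on at least half
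of $B_{2R}$, and there $z\ge1-\exp(-K/2)$. This is a contradiction for small $\eps$.\medskip

$\bullet$ \textbf{Case $q=p$.} Let $z_1=\exp(-ku)$ and $z_2=\exp(-Ku)$. By (\ref{two}) and
(\ref{chain}), the flux of $z_1$ has nonpositive divergence, and that of $z_2$ has nonnegative
divergence. We apply (\ref{wh}) to $z_1$ with $b=0$, and (\ref{lm}) to $z_2$ with
$\tau=k\sigma/K$. We find
\[
\sup_{B_R}\exp(-k\sigma u)\le C\fint_{B_{2R}}\exp(-k\sigma u)
\le C\inf_{B_R}\exp(-k\sigma u),
\]
with constants independent of $R$. So $u$ is bounded. Now apply (\ref{wh}) to
$z_1-\inf_\G z_1$ and to $\sup_\G z_2-z_2$, and let $R\to\infty$. For each $\eps>0$, both sets
$\{u>\sup u-\eps\}$ and $\{u<\inf u+\eps\}$ fill a proportion of $B_{2R}$ which tends to $1$.
Hence $\sup u=\inf u$.
\end{proof}

\subsection{A counterexample for $q>2$}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
It suffices to take $N=3$, since one can add idle variables. Let $\alpha=1-\beta\in(0,1)$. For
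$0<\eps<1/2$ set
\[
S(x)=(1+\eps)|x|+x_1,\qquad U(x)=S(x)^\alpha-(2\eps|x|)^\alpha .
\]
The function $U$ is homogeneous of degree $\alpha$, smooth outside the origin, and belongs to
$W^{2,1}_{loc}(\R^3)$. We compute on the unit sphere, where $t=x_1$ and
$S=1+\eps+t\in[\eps,3]$.

There $\Delta S=2(1+\eps)$ and $|\nabla S|^2\le2(1+\eps)S$. Hence
\[
\Delta U\ge2\alpha^2S^{\alpha-1}-2(2\eps)^\alpha\ge\tfrac23\alpha^2-2(2\eps)^\alpha ,
\]
which is positive once $\eps$ is fixed small enough. Next,
\[
\alpha^{-1}\partial_1U=t\,\big(S^\alpha-(2\eps)^\alpha\big)+(1-t^2)S^{\alpha-1}.
\]
If $t\ge0$ or $S\le2\eps$, both terms are nonnegative, and they do not vanish together. In the
remaining case $S^\alpha-(2\eps)^\alpha\le S^{\alpha-1}(S-2\eps)<S^{\alpha-1}(1+t)$, so the sum
exceeds $S^{\alpha-1}(1+t)>0$. Thus $\partial_1U>0$ on the sphere.

By homogeneity, $\partial_1U$ and $|\nabla U|$ are comparable to $|x|^{-\beta}$, and $\Delta U$
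is comparable to $|x|^{-q'}$. Let $u=U*\psi$, with a nonnegative mollifier $\psi$ of compact
support. Then $\partial_1u$ and $|\nabla u|$ are comparable to $(1+|x|)^{-\beta}$, and
$\Delta u$ is comparable to $(1+|x|)^{-q'}$. Since $q\beta=q'$, the smooth function
$b=\Delta u/|\nabla u|^q$ lies between two positive constants.
\end{proof}

\begin{remark}
The functions $j^{-\alpha}u(jx)$ solve equations of the same type, with $f=0$ and the same
bounds on $b$. Their gradients at the origin are unbounded as $j\to\infty$. So for $q>2$ the
constant in Theorem \ref{T2} must depend on the modulus of continuity of $h$ in $x$.
\end{remark}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{comp}]
We identify $\G$ with a Euclidean space through exponential coordinates. Let $K$ be compact and
$0<s<1$. By (P4) and the continuity of $d_\G$, there are $\sigma>0$ and $k_0$ such that
\[
d_k(\zeta,\zeta+z)<s\qquad\text{for }\zeta\in K,\ |z|<\sigma,\ k\ge k_0 .
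\]
By the doubling property we can cover $K$ by $d_k$-balls $D_j$ of radius $s$, centred in $K$,
whose doubles $2D_j$ have an overlap bounded independently of $k$ and $s$. These doubles lie in
a fixed compact set $K'$. We transport the Poincar\'e inequality by $\Phi_k$, whose normalized
Jacobian tends to $1$. For suitable constants $c_j$ it gives
\[
\int_K|w_k(\zeta+z)-w_k(\zeta)|\,d\zeta\le2\sum_j\int_{2D_j}|w_k-c_j|
\le Cs\int_{K'}|X^kw_k|\le Cs .
\]
The finitely many indices $k<k_0$ are handled by decreasing $\sigma$. The Kolmogorov-Riesz
criterion gives the result.
\end{proof}

\end{document}
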